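\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pdsg}{$p$\textsc{-mean DSG}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\vol}{vol}

\title{The Approximation Threshold of the Generalized Mean\\ Densest Subgraph Problem in Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-mean densest subgraph problem asks for an induced subgraph whose degrees have the largest power mean of order $p$. For $p<1$ it is NP-Hard and has a $1/2$-approximation. We show that for every real $p<1$, the best ratio achievable in polynomial time on graphs of maximum degree $\Delta$ is
\[
\frac12+2^{-\sqrt{2\log_2\Delta}\,\pm\,O(\log\log\Delta)},
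\]
unless $\mathrm{P}=\mathrm{NP}$. First, we give a deterministic LP rounding algorithm with this ratio. Second, we prove matching hardness for unweighted bipartite graphs by a deterministic Turing reduction from Unique Games. The two bounds determine the advantage over $1/2$ up to a factor polylogarithmic in $\Delta$.
\end{abstract}

\section{Introduction}

Average degree and minimum degree are the two standard measures of how dense a subgraph is. Veldt, Benson and Kleinberg~\cite{vbk} placed them in one family. For a graph $G=(V,E)$ and a nonempty $S\subseteq V$, let $d_S(v)$ be the degree of $v$ in $G[S]$, and let
\[
M_p(S):=\Big(\frac1{|S|}\sum_{v\in S}d_S(v)^p\Big)^{1/p},
\]
with the geometric mean at $p=0$. The problem \pdsg{} is to find a set attaining $M_p^*:=\max_S M_p(S)$. It is solvable in polynomial time for $p\ge1$, and also for $p=-\infty$, where the optimum is the \emph{maxcore}, the subgraph of largest minimum degree.

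Chekuri and Torres~\cite{ct} proved NP-Hardness for $p\in(-\frac18,0)\cup(0,\frac14)$, and for $p\in(-3,0)\cup(0,1)$ in weighted graphs. They also gave two $\frac12$-approximations for all $p<1$. Chandrasekaran, Chekuri, Torres and Zhu~\cite{cctz} extended NP-Hardness to every real $p<1$, and proved that the weighted problem is APX-Hard for $p\in(0,1)$.

\paragraph{Motivation for this work.}
The conclusion of~\cite{ct} asks for tight approximation bounds. We study this question as a function of the maximum degree, where it has two sides: how far above $\frac12$ an algorithm can get, and how small the degrees of a hard instance can be.

\subsection{Our Results}

Throughout, $p<1$ is a fixed real number, implicit constants may depend on $p$, and $\log$ is to base $2$.

\paragraph{An algorithm that beats $\frac12$.}
\begin{theorem}\label{thm:alg}
For every real $p<1$ there are $c_p>0$ and a deterministic polynomial-time algorithm for \pdsg{} whose approximation ratio on graphs of maximum degree $\Delta\ge2$ is at least
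\[
\frac12+c_p\,2^{-\sqrt{2\log\Delta}}\,(\log\Delta)^{-3/2}.
\]
\end{theorem}

Here $\Delta$ need not be constant. The advantage over $\frac12$ decays more slowly than every power of $1/\Delta$.

\paragraph{Matching hardness.}
\begin{theorem}\label{thm:hard}
For every real $p<1$ there is $C_p$ such that the following holds for every sufficiently large fixed $\Delta$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm for \pdsg{} has approximation ratio
\[
\frac12+2^{-\sqrt{2\log\Delta}}\,(\log\Delta)^{C_p}
\]
on simple unweighted bipartite graphs of maximum degree at most $\Delta$.
\end{theorem}

Two comments on this theorem are in order. Its proof uses the Unique Games Theorem from a recent preprint of OpenAI~\cite{openai}. Without that preprint, it holds under Khot's Unique Games Conjecture~\cite{khot}. Also, the reduction calls the algorithm repeatedly and inspects the returned sets, so the theorem concerns finding a solution and not estimating $M_p^*$.

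\paragraph{Where the exponent comes from.}
An LP assigns a value $x_v$ to each vertex. Think of an arc $u\to v$ as having length $\log(x_v/x_u)$; the relevant lengths are at most about $\log\Delta$. Take all vertices above a threshold, and add a sample of vertices from below it. A sampled vertex loses its arcs that fall short of the threshold. It gains from arcs that land in a window just above the threshold, since these raise the degree at both ends. Sampling is therefore profitable unless the fraction of arcs seen so far at most doubles from one window to the next. If we aim for a gain of about $2^{-T}$, the $j$-th window can have width $j$. So blocking the algorithm takes arcs of length $1+2+\dots+T\approx T^2/2$, which gives $T\approx\sqrt{2\log\Delta}$. Our hard instances realize this pattern.

\paragraph{Organization.}
Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:hard} the reduction. The proofs of the supporting lemmas are in the appendix.

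\section{Related work}

Fan, Li and Peng~\cite{flp} also analyze peeling for $p\in(0,1)$. Degree-dependent thresholds have been determined for Vertex Cover by Halperin~\cite{halperin} and Austrin, Khot and Safra~\cite{aks}, and for Max-Cut by Buhai et al.~\cite{buhai}.

We borrow several ideas. Our LP is Charikar's~\cite{charikar} with degree constraints added. Layers of rapidly shrinking size were used by Pyber, R\"odl and Szemer\'edi~\cite{prs} to exclude regular subgraphs. The biased long code is due to Dinur and Safra~\cite{ds}, and was combined with Unique Games by Khot and Regev~\cite{kr}. Assembling a solution from partial ones follows Trevisan's recursion for Max-Cut~\cite{trevisan}. Our sparsification composes constant-size gadgets in the spirit of the zig-zag product~\cite{rvw}.

\section{Preliminaries}

Graphs are simple and have at least one edge. For $p\le0$ we set $M_p(S)=0$ if $G[S]$ has an isolated vertex. The power mean $M_p(S)$ is nondecreasing in $p$. We write $z_+=\max(z,0)$.

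\paragraph{Properties of $M_p$.}
Let $\varphi(z)=(z^p-1)/p$, or $\varphi(z)=\ln z$ if $p=0$. This function is increasing and strictly concave, with $\varphi(1)=0$ and $\varphi'(1)=1$. In particular $\varphi(z)\le z-1$. For every $s>0$,
\[
\varphi\big(M_p(S)/s\big)=\frac1{|S|}\sum_{v\in S}\varphi\big(d_S(v)/s\big).
\]
Fix an integer $C\ge1$ such that $\varphi'\le C$ and $|\varphi''|\le2C$ on $[\frac12,\infty)$. Then
\begin{equation}\label{eq:taylor}
\varphi(1+z)\ge z-Cz^2\qquad(z\ge-\tfrac12).
\end{equation}

\paragraph{Degeneracy.}
The degeneracy $k$ is the minimum degree of the maxcore. Greedy peeling finds the maxcore and an acyclic orientation with out-degrees at most $k$. Hence $|E(S)|\le k|S|$ for all $S$, and $k\le M_p^*\le2k$.

Let $\core_k(S)$ be what remains of $S$ after repeatedly deleting vertices of degree less than $k/2$. It is the largest subset of $S$ with minimum degree at least $k/2$, so it is monotone in $S$. If $r$ vertices are deleted, at most $kr/2$ edges are lost, and so $|E(S)|\le kr/2+k(|S|-r)$. Thus, in any graph with an orientation of out-degree at most $k$,
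\begin{equation}\label{eq:core}
|S\setminus\core_k(S)|\le\tfrac2k\big(k|S|-|E(S)|\big).
\end{equation}

\section{Approximation algorithm}\label{sec:alg}

Let $k$ be the degeneracy of $G$, and fix an orientation with out-degrees at most $k$. Consider the linear program
\[
\max\sum_{e\in E}y_e\quad\text{s.t.}\quad\sum_vx_v=1,\quad x\ge0,\quad 0\le y_{uv}\le\min(x_u,x_v),\quad\sum_{e\ni v}y_e\le4kx_v .
\]
For $\theta>0$ let $S_\theta=\{v:x_v\ge\theta\}$. We have
\begin{equation}\label{eq:levels}
\int_0^\infty|S_\theta|\,d\theta=1,\qquad\int_0^\infty|E(S_\theta)|\,d\theta\ge\sum_ey_e .
\end{equation}
Call a feasible solution \emph{clean} if every nonempty $S_\theta$ induces minimum degree at least $k/2$.

\begin{lemma}\label{lem:lp}
If $M_p^*\ge(2-\varepsilon)k$ with $\varepsilon\in(0,1]$, then the LP has value at least $(1-O(\varepsilon))k$.
\end{lemma}

\begin{lemma}\label{lem:clean}
Let $\eta\le\frac1{10}$. From a solution of value at least $(1-\eta)k$ one can compute, in polynomial time, a clean solution of value at least $(1-9\eta)k$.
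\end{lemma}

Put $\sigma_j=j(j+1)/2-1$ for $j\ge0$, and let $J$ be the least integer with $\sigma_J\ge\log\Delta+2$. Set
\[
\delta=\frac1{16CJ},\qquad\beta_j=\delta\Big(2+\frac2J\Big)^{j-J},\qquad\varepsilon_0=\frac{\delta\beta_0}{32J},\qquad\eta=\frac{\varepsilon_0}C .
\]
Since $J\le\sqrt{2\log\Delta}+4$ and $\beta_0\ge\delta2^{-J}/e$, we have $\varepsilon_0=\Omega\big(2^{-\sqrt{2\log\Delta}}(\log\Delta)^{-3/2}\big)$.

\begin{lemma}\label{lem:round}
From a clean solution of value at least $(1-\eta)k$ one can compute, in polynomial time, a set $S$ with $M_p(S)\ge(1+\varepsilon_0/2)k$.
\end{lemma}

\begin{proof}
Discard the vertices with $x_v=0$. For an arc $u\to v$ put $w_{uv}=y_{uv}/x_u\in[0,1]$. Define the nondecreasing function
\[
F_u(\sigma)=1-\frac1k\sum_{u\to v:\ x_v\ge2^\sigma x_u}w_{uv}.
\]
Call $u$ \emph{good} if $F_u(\sigma_0)<\beta_0$ and $F_u(\sigma_J)\ge\beta_J$.

\emph{Good vertices have total $x$-value at least $\frac14$.}
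Let $r_u=1-\frac1k\sum_{u\to v}w_{uv}$, so that $\sum_ux_ur_u\le\eta$. An arc with $x_v<x_u/2$ has $w_{uv}\le1-w_{uv}$, and $\sum_{u\to v}(1-w_{uv})\le kr_u$. As $\sigma_0=-1$, this gives $F_u(\sigma_0)\le2r_u$. So the first condition fails on $x$-value at most $2\eta/\beta_0\le\frac14$. An arc counted in $F_u(\sigma_J)$ has $y_{uv}\le2^{-\sigma_J}x_v$, and each $v$ has at most $\Delta$ incoming arcs. Hence
$\sum_ux_u(1-F_u(\sigma_J))\le\Delta2^{-\sigma_J}\le\frac14$.
As $\beta_J\le\frac12$, the second condition fails on $x$-value at most $\frac12$.

\emph{Windows.}
For good $u$, let $j=j(u)\in[J]$ be the least index with $F_u(\sigma_j)\ge\beta_j$. Then $F_u(\sigma_{j-1})<\beta_{j-1}$. The \emph{window arcs} of $u$ are the arcs $u\to v$ with $2^{\sigma_{j-1}}x_u\le x_v<2^{\sigma_j}x_u$. There is at least one, because $F_u(\sigma_j)>F_u(\sigma_{j-1})$. So the sum defining $F_u(\sigma_j)$ has at most $k-1$ terms, and $F_u(\sigma_j)\ge1/k$. With $\lambda=\min(1,\delta k)$ we get $\lambda F_u(\sigma_j)\ge\min(\beta_j,\delta)=\beta_j$. Therefore
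\begin{equation}\label{eq:window}
\lambda\big(F_u(\sigma_j)-F_u(\sigma_{j-1})\big)\ge\beta_j-\beta_{j-1}=(1+2/J)\,\beta_{j-1}.
\end{equation}

\emph{Sampling.}
Fix $\theta>0$. Put each good $u$ into a set $A$ independently, with probability
\[
a_u(\theta)=\begin{cases}\delta2^{-\sigma_j}&\text{if }2^{\sigma_{j-1}-1}x_u<\theta\le2^{\sigma_{j-1}}x_u,\\0&\text{otherwise,}\end{cases}
\]
where $j=j(u)$. As $\sigma_j-\sigma_{j-1}=j$, we have $\int a_u(\theta)\,d\theta=\delta2^{-j-1}x_u$. Let $S=S_\theta\cup A$. The window arcs of a vertex of $A$ all end in $S_\theta$.

For $v\in S_\theta$, let $k(1-D_v)$ be the number of out-neighbors of $v$ in $S_\theta$. Let $N_v=\frac\lambda k\sum w_{uv}$, summed over the window arcs $u\to v$ with $u\in A$. Then $d_S(v)/k\ge\max(\frac12,\,1+N_v-D_v)$, since the solution is clean. By~\eqref{eq:taylor} and the bound $\varphi'\le C$,
\[
\varphi(d_S(v)/k)\ge N_v-CN_v^2-CD_v .
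\]
A vertex $u\in A$ has at least $k(1-\beta_{j(u)-1})$ out-neighbors in $S_\theta$, so $\varphi(d_S(u)/k)\ge-(1+C\delta)\beta_{j(u)-1}$. Hence
\[
\sum_{v\in S}\varphi(d_S(v)/k)\ \ge\ \Psi:=\sum_{v\in S_\theta}\big(N_v-CN_v^2-CD_v\big)-(1+C\delta)\sum_{u\in A}\beta_{j(u)-1}.
\]

\emph{The expected gain.}
A window arc satisfies $a_u(\theta)w_{uv}\le\delta y_{uv}/x_v$. The degree constraint at $v$ then gives $\E N_v\le4\delta$. The summands of $N_v$ are independent and at most $\lambda/k\le\delta$, so $\E N_v^2\le5\delta\,\E N_v$. Also $\int\sum_{v\in S_\theta}D_v\,d\theta\le\eta$ by~\eqref{eq:levels}. Using~\eqref{eq:window}, with $j=j(u)$ in each term,
\[
\int\E\Psi\,d\theta\ge\sum_{u\text{ good}}\delta2^{-j-1}x_u\,\beta_{j-1}\Big[(1-5C\delta)\big(1+\tfrac2J\big)-1-C\delta\Big]-C\eta .
\]
The bracket is at least $2/J-16C\delta=1/J$, and $2^{-j-1}\beta_{j-1}\ge\beta_0/4$. So the integral is at least $\delta\beta_0/(16J)-\varepsilon_0=\varepsilon_0$. Meanwhile $\int\E(|S_\theta|+|A|)\,d\theta\le1+\delta<2$. Thus, for some $\theta$,
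\[
\E\Big[\Psi-\frac{\varepsilon_0}2\big(|S_\theta|+|A|\big)\Big]>0 .
\]
Only $O(|V|)$ values of $\theta$ need to be tried. The expression in brackets is a quadratic polynomial in the indicators of $A$, so the method of conditional expectations finds an $A$ that makes it positive. The resulting $S$ is nonempty and has $\varphi(M_p(S)/k)\ge\varepsilon_0/2$. The lemma follows from $\varphi(z)\le z-1$.
\end{proof}

\begin{figure}[t]
\begin{framed}
$\mathsf{Window\text{-}Rounding\text{-}}p(G)$
\begin{enumerate}\itemsep0pt
\item Compute the degeneracy $k$ and solve the LP.
\item If the LP value is less than $(1-\eta/9)k$, return the maxcore.
\item Otherwise make the solution clean (Lemma~\ref{lem:clean}) and round it (Lemma~\ref{lem:round}).
\end{enumerate}
\end{framed}
\caption{The algorithm of Theorem~\ref{thm:alg}.}\label{fig:alg}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
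Run the algorithm in Figure~\ref{fig:alg}. If it stops at step 2, then $M_p^*\le(2-\Omega(\varepsilon_0))k$ by Lemma~\ref{lem:lp}, and the maxcore has value at least $k$. Otherwise the output has value at least $(1+\varepsilon_0/2)k$, while $M_p^*\le2k$. In both cases the ratio is $\frac12+\Omega(\varepsilon_0)$.
\end{proof}

\section{Hardness of \pdsg}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. The parameters of Section~\ref{sec:alg} are no longer in use.

\begin{problem}[Unique Games]
A \emph{game} is a bipartite multigraph whose edges are called constraints. A constraint $uv$ carries a permutation $\pi_{uv}=\pi_{vu}^{-1}$ of a label set $[R]$. A labeling $\sigma$ satisfies it if $\sigma(v)=\pi_{uv}(\sigma(u))$. The \emph{value} of the game is the largest fraction of constraints satisfied by a labeling.
\end{problem}

\begin{theorem}[{\cite[Theorem 1.1]{openai}}]\label{thm:ug}
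For every $\zeta\in(0,\frac12)$ there is $R$ such that it is NP-Hard, under deterministic reductions, to distinguish games on $[R]$ of value at least $1-\zeta$ from games of value at most $\zeta$.
\end{theorem}

\begin{lemma}\label{lem:deg}
Theorem~\ref{thm:ug} also holds for games whose maximum degree is bounded in terms of $\zeta$.
\end{lemma}

\paragraph{Proof outline.}
We first build a weighted acyclic network and then turn it into a graph with out-degrees at most $d$. A good labeling yields a subgraph in which nearly all degrees are close to $2d$. Conversely, any set of value noticeably above $d$ yields a good labeling of \emph{part} of the game. That part may be tiny, so we remove it and repeat.

\subsection{The reduction from Unique Games}

A \emph{network} has a finite set of \emph{types} $\omega$, masses $m(\omega)>0$, and transition probabilities $P(\omega,\omega')\ge0$ with $\sum_{\omega'}P(\omega,\omega')\le1$. We require the support of $P$ to be acyclic. The network has \emph{load} at most $\Lambda$ if $\sum_\omega m(\omega)P(\omega,\omega')\le\Lambda m(\omega')$ for all $\omega'$.

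The next lemma converts a network into a graph. Its out-degree depends only polylogarithmically on the load, which we need to obtain the right constant in the exponent.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $C_0$ for which the following holds. Fix $\eta\in(0,\frac1{10}]$, integers $\Lambda\ge2$ and $r\ge C_0\eta^{-2}\log(\Lambda r/\eta)$, and a finite set $Q$ of rationals. Put $d=r^2$. Given a network of load at most $\Lambda$ with masses and transition probabilities in $Q$, one can compute in polynomial time a number $M$ and a simple digraph on $\bigsqcup_\omega V_\omega$, with $|V_\omega|=Mm(\omega)$, such that:
\begin{enumerate}\itemsep0pt
\item Out-degrees are at most $d$ and in-degrees at most $\Lambda d$. There are arcs from $V_\omega$ to $V_{\omega'}$ only if $P(\omega,\omega')>0$.
\item For all vertex sets $X,Y$, the number $e(X,Y)$ of arcs from $X$ to $Y$ satisfies
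\begin{equation}\label{eq:disc}
\Big|e(X,Y)-dM\sum_{\omega,\omega'}m(\omega)P(\omega,\omega')f_X(\omega)f_Y(\omega')\Big|\le3\eta d\,(|X|+|Y|),
\end{equation}
where $f_X(\omega)=|X\cap V_\omega|/|V_\omega|$.
\end{enumerate}
\end{lemma}

\paragraph{Parameters.}
Let $T$ be an integer that is large in terms of $p$, and let $\bar p=\max(p,\frac12)$. For $j\in[T]$ set
\[
\delta=\frac1{100T},\qquad g=\Big\lceil\frac{2\log(1/\delta)}{1-\bar p}\Big\rceil,\qquad q_j=\frac{(2-7\delta)^j}{\sum_{i=1}^T(2-7\delta)^i},\qquad\tau_j=2^{-j}.
\]
Since $2^{j-1}\le(2-7\delta)^j\le2^j$, and since $2^g\ge\delta^{-4}$, we have
\begin{equation}\label{eq:par}
2^{j-T-2}\le q_j\le2^{j-T+1},\qquad2^g\ge\max\Big(\frac{24}{\delta^3},\ \frac{32T}{\delta(1-\bar p)}\Big),\qquad2^{(1-\bar p)g}\ge\frac4\delta .
\end{equation}
Let $\ell_0=0$, and let $\ell_j$ be the least odd integer with $\ell_j\ge\ell_{j-1}+j+2g$. Put $L=2^T\ell_T$. For $t\in[L]$ put $\mu_t=2^{t-L-1}$, and let $\nu_t$ be the product distribution on $\{0,1\}^R$ in which each bit is $1$ with probability $\mu_t$.

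\paragraph{The network.}
Take a game of bounded degree without isolated vertices. A \emph{block} is a triple $(v,t,j)$ consisting of a vertex $v$ of the game, a \emph{level} $t\in[L]$ and a \emph{rank} $j\in[T]$. It contains one type for each $x\in\{0,1\}^R$, of mass
\[
m(v,t,j,x)=\deg(v)\,q_j\,2^{-t}\,\nu_t(x).
\]
A transition from $(u,s,i,x)$ is generated as follows.
\begin{enumerate}\itemsep0pt
\item With probability $\tau_i$, stop.
\item Choose $j\in[T]$ with probability $q_j$, and put $t=s+\ell_j$. If $t>L$, stop.
\item Choose a uniformly random constraint $uv$ at $u$. Move each bit $x_a$ to position $\pi_{uv}(a)$. Then change each $0$ to $1$ independently with probability $(\mu_t-\mu_s)/(1-\mu_s)$, obtaining $y$.
\item Move to $(v,t,j,y)$.
\end{enumerate}
Step 1 penalizes vertices of low rank. These are rare in the intended solution, so the penalty costs little there.

If $x\sim\nu_s$ then $y\sim\nu_t$. So, with $\bar\tau=\sum_iq_i\tau_i\le2T2^{-T}$, the mass entering a type $\omega'=(v,t,j,y)$ is $(1-\bar\tau)2^{\ell_j}m(\omega')$ if $t>\ell_j$, and is $0$ otherwise. The load is thus at most $\Lambda=2^{\ell_T}$.

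Apply Lemma~\ref{lem:sparse} with $\eta=2^{-T}$ and $r=2^{3T}$, so that $d=2^{6T}$. Its hypothesis holds for large $T$, as $\ell_T=O(T^2)$. Let $G$ be the underlying undirected graph. It is simple because the digraph is acyclic, and bipartite because every $\ell_j$ is odd. Since $\ell_T\le T(T+1)/2+(2g+1)T$, its maximum degree $\Delta(G)$ satisfies
\begin{equation}\label{eq:maxdeg}
\log\Delta(G)\le\ell_T+6T+1\le\tfrac12(T+2g+8)^2 .
\end{equation}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If the game has value at least $1-2^{1-T}$, then $M_p^*(G)\ge\big(2-O(T2^{-T})\big)d$.
\end{lemma}

\begin{proof}
Put $\gamma=T2^{-T}$. Let $\sigma$ be an optimal labeling, and let $\xi_v$ be the fraction of constraints at $v$ that it violates. Call a type $(v,t,j,x)$ \emph{planted} if $x_{\sigma(v)}=1$, and let $S$ be the union of the sets $V_\omega$ over planted $\omega$. The planted mass of block $(v,t,j)$ is $\deg(v)q_j2^{-L-1}$, which does not depend on $t$.

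Consider a planted type $\omega$ in a block $(v,t,j)$ with $\ell_T<t\le L-\ell_T$. Along a satisfied constraint, planted types move to planted types. Hence
\[
\sum_{\omega'\text{ planted}}P(\omega,\omega')\ge(1-\tau_j)(1-\xi_v).
\]
Of the mass entering $\omega$ along a satisfied constraint, a fraction $\mu_{t-\ell_j}/\mu_t=2^{-\ell_j}$ comes from planted types. Hence
\[
\frac1{m(\omega)}\sum_{\omega'\text{ planted}}m(\omega')P(\omega',\omega)\ge(1-\bar\tau)(1-\xi_v).
\]
Averaged over the planted mass, $\tau_j$ has mean $\bar\tau$ and $\xi_v$ has mean at most $2^{1-T}$. The excluded levels hold a fraction $2^{1-T}$ of the planted mass. So~\eqref{eq:disc} gives, for every $X\subseteq S$,
\[
\sum_{z\in X}d_S(z)=e(X,S)+e(S,X)\ge2d|X|-O(\gamma)d|S| .
\]
Taking $X=\{z\in S:d_S(z)<2d\}$ shows that $\sum_{z\in S}(2d-d_S(z))_+=O(\gamma)d|S|$. In particular $|E(S)|\ge(1-O(\gamma))d|S|$.

Let $S'=\core_d(S)$. By~\eqref{eq:core}, passing to $S'$ removes $O(\gamma)|S|$ vertices and $O(\gamma)d|S|$ edges. Therefore $\sum_{z\in S'}(2d-d_{S'}(z))_+=O(\gamma)d|S'|$, and all degrees in $S'$ are at least $d/2$. Since $\varphi(z)\ge\varphi(2)-C(2-z)_+$ for $z\ge\frac12$, we get $\varphi(M_p(S')/d)\ge\varphi(2)-O(\gamma)$. The lemma follows because $\varphi'\ge\varphi'(2)$ on $(0,2]$.
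\end{proof}

\subsection{Soundness}

For a function $f$ on $(\{0,1\}^R,\nu_t)$ and a label $a$, let
$\hat f(a)=\E\big[f(x)(x_a-\mu_t)\big]/\sqrt{\mu_t(1-\mu_t)}$.
Put $\kappa=2^{-3L}$. For a set $U$ of vertices of the game, let $\vol(U)=\sum_{v\in U}\deg(v)$.

\begin{lemma}\label{lem:fourier}
Let $1\le s<t\le L$. Draw $x\sim\nu_s$, and obtain $y\sim\nu_t$ as in step 3 with the identity permutation. Let $f,f':\{0,1\}^R\to[0,1]$ have means $\alpha=\E f(x)$ and $\alpha'=\E f'(y)$. If no label $a$ has both $|\hat f(a)|\ge\kappa$ and $|\hat f'(a)|\ge\kappa$, then
\[
\E[f(x)f'(y)]\le(\alpha'+2\delta)\,\alpha+6\cdot4^{-(t-s)}\alpha'/\delta^3 .
\]
\end{lemma}

\begin{lemma}\label{lem:sound}
There is $\gamma_T>0$, depending only on $T$ and $p$, with the following property. Given $S$ with $M_p(S)\ge(1+50\cdot2^{-T})d$, one can find in polynomial time a nonempty set $U$ of vertices of the game and a labeling of $U$ that satisfies at least $\gamma_T\vol(U)$ constraints inside $U$.
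\end{lemma}

\begin{proof}
As $M_{\bar p}(S)\ge M_p(S)$, we may assume $p=\bar p\ge\frac12$. For a block $B=(v,t,j)$, let $f_B(x)=f_S(v,t,j,x)$ and $\alpha_B=\E_{\nu_t}f_B$. Write $\tau_B=\tau_j$ and $w_B=\deg(v)q_j2^{-t}\alpha_B$. Then $S$ has $Mw_B$ vertices in $B$. Put $w=\sum_Bw_B=|S|/M$.

The \emph{list} of $v$ consists of the labels $a$ with $|\hat f_B(a)|\ge\kappa$ for some block $B$ at $v$. By Parseval's identity it has size at most $LT/\kappa^2$. A constraint $uv$ is \emph{matched} if $\pi_{uv}$ maps some label in the list of $u$ into the list of $v$. Let $N$ be the number of matched constraints. We will prove
\begin{equation}\label{eq:goal}
\frac1M\sum_{z\in S}\varphi(d_S(z)/d)\le20\cdot2^{-T}w+4N .
\end{equation}

\emph{Step 1: a linear upper bound.}
Let $t^*(v)$ be the least $t$ such that some block $(v,t,j)$ has $\alpha_{(v,t,j)}\ge\delta$, and let $t^*(v)=\infty$ if there is none. For $B=(v,t,j)$ define
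\[
h_B=(t-t^*(v)-j-g)_+,\qquad c_B=2^{-(1-p)h_B},\qquad K_B=\begin{cases}2^{ph_B}&\text{if }h_B>0,\\0&\text{otherwise.}\end{cases}
\]
For all $z_1,z_2\ge0$,
\begin{equation}\label{eq:lin}
\varphi(z_1+z_2)\le z_1+c_Bz_2-1+K_B .
\end{equation}
If $h_B=0$, this is $\varphi(z)\le z-1$. Otherwise, use $\varphi(z_1+z_2)\le\varphi(z_1)+z_2^p/p$. The weighted AM--GM inequality gives $z_2^p\le pc_Bz_2+(1-p)c_B^{-p/(1-p)}$, and $(1-p)/p\le1$.

Apply~\eqref{eq:lin} to each vertex of $S$, with $dz_1$ and $dz_2$ its out-degree and in-degree in $S$. An arc inside $S$ that ends in block $B$ is then counted with weight $1+c_B$. To estimate this count, use~\eqref{eq:disc} with $X=S$, first for $Y=S$, and then for $Y$ the part of $S$ in blocks with $c_B>\theta$, averaged over $\theta\in[0,1]$. We obtain
\begin{equation}\label{eq:sum}
\frac1M\sum_{z\in S}\varphi(d_S(z)/d)\le\sum_{A=(u,s,i)}\ \sum_{uv}q_i2^{-s}(1-\tau_i)\,W_{A,uv}-w+\sum_BK_Bw_B+12\eta w .
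\end{equation}
Here the inner sum is over the constraints at $u$, and
\[
W_{A,uv}=\sum_{j:\ s+\ell_j\le L}q_j(1+c_{B_j})\,\E[f_A(x)f_{B_j}(y)],\qquad B_j=(v,s+\ell_j,j),
\]
with $x\sim\nu_s$ and $y$ generated along $uv$. Always $W_{A,uv}\le2$. So the matched constraints, each of which occurs in two directions, contribute at most $4N$ to~\eqref{eq:sum}.

\emph{Step 2: unmatched constraints.}
Fix $A=(u,s,i)$ and an unmatched constraint $uv$. We claim that
\begin{equation}\label{eq:W}
W_{A,uv}\le(1+2q_1)\,\alpha_A+\frac{12}{\delta^3}\sum_{j:\ s+\ell_j\le L}q_j4^{-\ell_j}\alpha_{B_j}.
\end{equation}
Let $J\in[T]$ be the least index with $s+\ell_J\ge t^*(v)$. For $j<J$ we have $\alpha_{B_j}<\delta$. Lemma~\ref{lem:fourier}, applied after permuting coordinates, bounds the $j$-th term of $W_{A,uv}$ by $6\delta q_j\alpha_A+12q_j4^{-\ell_j}\alpha_{B_j}/\delta^3$. If $J$ does not exist, this applies to every $j$ and proves~\eqref{eq:W}.

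For $j\ge J$ we use $\E[f_A(x)f_{B_j}(y)]\le\alpha_A$. If $j>J$, then
\[
h_{B_j}\ge\ell_j-\ell_J-j-g\ge g(j-J),
\]
so $c_{B_j}\le(\delta/4)^{j-J}$ by~\eqref{eq:par}. As $q_j\le2^{j-J}q_J$, it follows that $\sum_{j>J}q_jc_{B_j}\le\delta q_J$. The total coefficient of $\alpha_A$ is therefore at most
\[
6\delta\sum_{j<J}q_j+2q_J+\sum_{j>J}q_j+\delta q_J
=1-\frac{1-6\delta}{1-7\delta}\,(q_J-q_1)+(1+\delta)q_J\le1+2q_1 .
\]
The equality uses $\sum_jq_j=1$ and $\sum_{j<J}q_j=(q_J-q_1)/(1-7\delta)$. The inequality uses $(1-6\delta)/(1-7\delta)\ge1+\delta$. This proves~\eqref{eq:W}.

\emph{Step 3: the penalties pay for the errors.}
Substitute~\eqref{eq:W} into~\eqref{eq:sum}. The first term of~\eqref{eq:W} contributes at most
\[
\sum_Aw_A(1-\tau_A)(1+2q_1)\le w+2q_1w-\sum_B\tau_Bw_B .
\]
In the second term of~\eqref{eq:W}, a block $B=(v,t,j)$ contributes in total at most
\[
\deg(v)\,2^{-(t-\ell_j)}\cdot\frac{12}{\delta^3}\,q_j4^{-\ell_j}\alpha_B=\frac{12}{\delta^3}\,2^{-\ell_j}w_B\le\frac12\tau_Bw_B ,
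\]
by~\eqref{eq:par} and $\ell_j\ge j+g$.

It remains to bound $\sum_BK_Bw_B$. Fix $v$ with $t^*=t^*(v)<\infty$; for other $v$ all $K_B$ vanish. Since $\sum_{h\ge1}2^{-(1-p)h}\le2/(1-p)$,
\[
\sum_{B\text{ at }v}K_Bw_B\le\deg(v)\sum_{j=1}^T\sum_{h\ge1}2^{j-T+1}\,2^{-(t^*+j+g+h)}\,2^{ph}\le\deg(v)\,2^{-t^*-T}\,\frac{4T2^{-g}}{1-p}.
\]
A block $B^*$ at $v$ with level $t^*$ and $\alpha_{B^*}\ge\delta$ has $\frac12\tau_{B^*}w_{B^*}\ge\deg(v)2^{-t^*-T}\delta/8$. By~\eqref{eq:par}, this is at least the previous bound. Thus $\sum_BK_Bw_B\le\frac12\sum_B\tau_Bw_B$.

Altogether, the right side of~\eqref{eq:sum} is at most $(2q_1+12\eta)w+4N$. As $q_1\le2^{2-T}$ and $\eta=2^{-T}$, this proves~\eqref{eq:goal}.

\emph{Step 4: decoding.}
We have $\varphi(1+z)\ge z/2$ on $[0,1]$, so the left side of~\eqref{eq:goal} is at least $25\cdot2^{-T}w$. Hence $N\ge2^{-T}w>0$. Let $U$ be the set of vertices with nonempty lists. Each $v\in U$ has a block with $\alpha_B\ge\kappa^2$, so $w\ge q_12^{-L}\kappa^2\vol(U)$. Choosing a random label from each list satisfies each matched constraint with probability at least $(\kappa^2/(LT))^2$. Conditional expectations make this choice deterministic. The lemma holds with $\gamma_T=2^{-T-L}q_1\kappa^6/(LT)^2$.
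\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $T$ be the largest integer with $T+2g+8\le\sqrt{2\log\Delta}$. Since $g=O(\log T)$, we have $T\ge\sqrt{2\log\Delta}-O(\log\log\Delta)$. By~\eqref{eq:maxdeg}, our graphs have maximum degree at most $\Delta$.

Suppose an algorithm achieves the ratio in the theorem. For a suitable $C_p$, its advantage over $\frac12$ is at least any prescribed constant multiple of $T2^{-T}$. So by Lemma~\ref{lem:complete}, whenever the game has value at least $1-2^{1-T}$, the algorithm returns a set with $M_p(S)\ge(1+50\cdot2^{-T})d$.

Put $\zeta=\min(2^{-T},\gamma_T/4)$, and take a game with $n$ constraints from Lemma~\ref{lem:deg}. There is no circularity here, as $\gamma_T$ depends neither on $R$ nor on the degree of the game. While at least $n/2$ constraints remain, do the following.
\begin{enumerate}\itemsep0pt
\item Discard isolated vertices, build $G$ from the remaining game, and run the algorithm on $G$.
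\item Run the procedure of Lemma~\ref{lem:sound} on the output. Reject if it does not produce a set $U$ and a labeling as described there.
\item Fix the labels on $U$, and delete all constraints that meet $U$.
\end{enumerate}
Accept if the loop ends without rejecting. Each round deletes at least one constraint. The masses and transition probabilities always lie in a fixed finite set, because the degrees are bounded. So the running time is polynomial.

If the original game has value at least $1-\zeta$, every remaining game has value at least $1-2\zeta$, and we accept. Conversely, suppose we accept. The sets $U$ are disjoint. Each round deletes at most $\vol(U)$ constraints and satisfies at least $\gamma_T\vol(U)$ of them. The combined labeling therefore satisfies at least $\gamma_Tn/2>\zeta n$ constraints. This solves the problem of Lemma~\ref{lem:deg}, so $\mathrm P=\mathrm{NP}$.
\end{proof}

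\section{Conclusion}

For every real $p<1$, the optimal advantage over $\frac12$ in graphs of maximum degree $\Delta$ is $2^{-\sqrt{2\log\Delta}}$, up to a power of $\log\Delta$. We have not determined that power, or whether it depends on $p$. It would also be interesting to obtain the same hardness by a many-one gap reduction, and to find the best ratio as a function of the number of vertices.

\appendix

\section{Omitted Proofs from Section~\ref{sec:alg}}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $S$ be optimal and put $z_v=d_S(v)/k$. The average $\bar z$ of the $z_v$ is at most $2$. With $c=\varphi'(2)-\varphi'(4)>0$, concavity gives
\[
\varphi(z)\le\varphi(2)+\varphi'(2)(z-2)-c\,(z-4)_+ .
\]
The average of $\varphi(z_v)$ is at least $\varphi(2-\varepsilon)\ge\varphi(2)-\varepsilon$. So both $2-\bar z$ and the average of $(z_v-4)_+$ are $O(\varepsilon)$. Deleting $O(\varepsilon)k|S|$ edges of $G[S]$ therefore leaves maximum degree at most $4k$ and at least $(1-O(\varepsilon))k|S|$ edges. Give the value $1/|S|$ to the vertices of $S$ and to these edges, and $0$ to everything else.
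\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Let $x'_v$ be the largest $\theta$ with $v\in\core_k(S_\theta)$, or $0$ if there is none. Then $x'\le x$, and by monotonicity $\{v:x'_v\ge\theta\}=\core_k(S_\theta)$. By~\eqref{eq:core} and~\eqref{eq:levels}, $\sum_v(x_v-x'_v)\le2\eta$. Put
$y'_{uv}=y_{uv}\min(x'_u/x_u,\,x'_v/x_v)$, with $y'_{uv}=0$ if $y_{uv}=0$.
The pair $(x',y')$ satisfies all the inequality constraints, and
\[
\sum_e(y_e-y'_e)\le\sum_{v:\,x_v>0}\Big(1-\frac{x'_v}{x_v}\Big)\sum_{e\ni v}y_e\le4k\sum_v(x_v-x'_v)\le8\eta k .
\]
Scaling up so that $\sum_vx'_v=1$ does not decrease the value.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:hard}}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
This is the usual degree reduction by expanders. Apply Theorem~\ref{thm:ug} with $\zeta/3$. For each vertex $v$, build a $D$-regular multigraph $H_v$ on the set of constraints at $v$, with second normalized singular value at most $\lambda=\zeta/3$. Here $D$ depends only on $\zeta$. The new vertices are the pairs $(v,e)$ with $e\ni v$. For each constraint $e=uv$, each $H_u$-neighbor $e'$ of $e$ and each $H_v$-neighbor $e''$ of $e$, put a copy of $e$ between $(u,e')$ and $(v,e'')$. All degrees are now $D^2$, and copying a labeling preserves the fraction of satisfied constraints.

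Conversely, fix a labeling of the new game. Let $\mathbf p_v$ be the distribution of labels over all copies of $v$, and $\mathbf p_{v,e}$ the distribution over the $H_v$-neighbors of $e$. Expansion gives $\sum_{e\ni v}\|\mathbf p_{v,e}-\mathbf p_v\|_2^2\le\lambda^2\deg(v)$. By Cauchy--Schwarz, the satisfied fraction is
\[
\E_{e=uv}\langle\pi_{uv}\mathbf p_{u,e},\mathbf p_{v,e}\rangle\le\E_{e=uv}\langle\pi_{uv}\mathbf p_u,\mathbf p_v\rangle+2\lambda .
\]
The expectation on the right is at most the value of the original game.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
For $I\subseteq[R]$ let $\chi_I(x)=\prod_{a\in I}(x_a-\mu_s)/\sqrt{\mu_s(1-\mu_s)}$. These functions are orthonormal under $\nu_s$. Let $\hat f'(I)$ be the coefficients of $f'$ in the corresponding basis for $\nu_t$, so that $\sum_I\hat f'(I)^2\le\alpha'$. Working one coordinate at a time,
\[
\E[f'(y)\mid x]=\sum_I\rho^{|I|}\hat f'(I)\chi_I(x),\qquad\rho^2=\frac{\mu_s(1-\mu_t)}{\mu_t(1-\mu_s)}\le\theta:=2^{-(t-s)}.
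\]
Write this sum as $\alpha'+h_1+h_2+h_3$. Here $h_1$ collects the singletons with $|\hat f'(a)|<2^{-L/2}$, $h_2$ collects the sets with $|I|\ge2$, and $h_3$ collects the remaining singletons.

Since $\E\chi_a^4\le1/\mu_s\le2^L$, independence gives
\[
\E h_1^4\le3(\rho^2\alpha')^2+\rho^4\cdot2^{-L}\alpha'\cdot2^L\le4\theta^2\alpha' .
\]
Orthonormality gives $\E h_2^2\le\theta^2\alpha'$. Pointwise, $fh_1\le\delta f+h_1^4/\delta^3$ and $fh_2\le\delta f+h_2^2/\delta$. Hence $\E[f(h_1+h_2)]\le2\delta\alpha+5\theta^2\alpha'/\delta^3$.

A label $a$ occurring in $h_3$ has $|\hat f'(a)|\ge2^{-L/2}\ge\kappa$, so $|\hat f(a)|<\kappa$. The sum of $|\hat f'(a)|$ over these labels is at most $2^{L/2}\alpha'$. Thus $\E[fh_3]\le\kappa2^{L/2}\alpha'\le\theta^2\alpha'$. Adding the bounds proves the lemma.
\end{proof}

Lemma~\ref{lem:sparse} uses the following gadget.

\begin{lemma}\label{lem:gadget}
There is an absolute constant $C_0\ge2$ for which the following holds. Let $\eta\in(0,\frac1{10}]$, and let $K\ge2$ and $r\ge C_0\eta^{-2}\log(K/\eta)$ be integers. For all sufficiently large $n$ there is a bipartite multigraph with $Kn$ left vertices of degree $r$ and $n$ right vertices of degree $Kr$ such that:
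\begin{enumerate}\itemsep0pt
\item[(i)] $\big|e(A,Y)-r|A||Y|/n\big|\le\eta r(|A|+|Y|)$ for all left sets $A$ and right sets $Y$;
\item[(ii)] every left set $A$ with $|A|\le r$ has at least $(r-2)|A|$ distinct neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the left side into $K$ groups of size $n$. Join each group to the right side by $r$ independent random perfect matchings. For fixed $A$ and $Y$, the count $e(A,Y)$ is a sum of independent hypergeometric variables. By~\cite[Theorem 4]{hoeffding}, its moment generating function is at most that of $\mathrm{Bin}(r|A|,|Y|/n)$, so the Chernoff bounds apply.

There are at most $(6Kn/s)^s$ pairs with $|A|+|Y|=s\ge1$. If $s\ge\eta^2n/9$, this number is at most $(54K/\eta^2)^s$, and each pair violates (i) with probability at most $2\exp(-2\eta^2rs)$. If $s<\eta^2n/9$, the mean is at most $rs^2/n<\eta rs$, so only an upward deviation is possible. Its probability is at most $(es/(\eta n))^{\eta rs}\le(s/n)^{\eta rs/2}$. In both cases the union bound over pairs of size $s$ is at most $10^{-s}$ when $C_0$ is large. So (i) fails with probability at most $\frac19$.

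For (ii), expose the $r|A|\le r^2$ edges at $A$ one at a time. Each meets an earlier right endpoint with probability at most $r^2/(n-r)$. So more than $2|A|$ repeats occur with probability $O_r(n^{-2|A|})$. There are at most $(Kn)^{|A|}$ sets of each size, so (ii) fails with probability tending to $0$.
\end{proof}

By averaging over level sets, (i) also holds when $Y$ is a $[0,1]$-valued function on the right side, with $|Y|$ read as the sum of its values.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Scale the masses by a constant so that they are integers. Split each type $\omega$ into $m(\omega)$ types of mass $1$, dividing each incoming transition equally among them. This changes neither the load nor the sum in~\eqref{eq:disc}. So we may assume that all masses are $1$ and that all transition probabilities are multiples of $1/D$, for a constant $D$ as large as we like. Put $K=\Lambda r$ and $M=KD$. Let $H_1$ and $H_2$ be the gadgets of Lemma~\ref{lem:gadget} with $n=D$ and $n=M$. They have constant size and can be found by exhaustive search.

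Give each type $\omega$ a set of $D$ \emph{ports}, of which $DP(\omega,\omega')$ point to $\omega'$ for each $\omega'$. Any remaining ports are unused. Join the $M$ vertices of $V_\omega$ to these ports by a copy of $H_1$, and call its edges \emph{stubs}. At most $\Lambda D$ ports point to a given $\omega'$, and each meets $Kr$ stubs. So at most $KM$ stubs arrive at $\omega'$. Identify them with distinct left vertices of a copy of $H_2$ whose right side is $V_{\omega'}$. Replace each such stub by $r$ arcs, from the vertex where it starts to its neighbors in $H_2$. Out-degrees are at most $r^2=d$, and in-degrees are at most $Kr=\Lambda d$.

Fix $X$ and $Y$. Let $A_{\omega'}$ be the set of stubs from $X$ that arrive at $\omega'$; in total there are at most $r|X|$. Property (i) of $H_2$ gives
\[
\Big|e(X,Y)-r\sum_{\omega'}|A_{\omega'}|f_Y(\omega')\Big|\le\eta r\,(r|X|+|Y|).
\]
Next give each port the value of $f_Y$ at its target, and give unused ports the value $0$. These values sum to at most $\Lambda D|Y|/M\le|Y|$. Property (i) of $H_1$, summed over all types, gives
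\[
\Big|\sum_{\omega'}|A_{\omega'}|f_Y(\omega')-rM\sum_{\omega,\omega'}P(\omega,\omega')f_X(\omega)f_Y(\omega')\Big|\le\eta r\,(|X|+|Y|).
\]
Together these prove~\eqref{eq:disc} with $2\eta$ in place of $3\eta$. Finally, keep only one arc from each class of parallel arcs. By (ii), each vertex loses at most $2r\le\eta d$ outgoing arcs. This gives a simple digraph satisfying~\eqref{eq:disc}.
\end{proof}

\end{document}
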